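\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\Real}{{\boldsymbol{R}}}
\newcommand{\Hausdorff}{{\mathcal{H}}}
\newcommand{\One}{{\boldsymbol{1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[An averaging identity for perimeter]{An averaging identity for a
Hilbertian norm for perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hern\'andez's theorem that the growth of the
$H^{1/2}$ norm of a smoothed indicator function decides whether a set has
finite perimeter and, when it does, determines the perimeter. Both statements
are read off from one identity, which writes the mean of the squared norm over
the smoothing scales as a positive average of the heat content.
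\end{abstract}

\maketitle

Let $\gamma$ be the standard Gaussian density on $\Real^n$, and write
$f_r(x)=r^{-n}f(x/r)$ for the dilates of a kernel $f$. Figalli and
Jerison~\cite{FJ} found that, for a set $E$ of finite perimeter, the quotient
\begin{equation}
    \frac{1}{|\log\eps|}\|\gamma_\eps\ast\One_E\|_{H^{1/2}}^2
    \label{quotient}
\end{equation}
is comparable to the perimeter $P(E)$ as $\eps\to0$. Hern\'andez~\cite{H}
proved that it converges to a constant multiple of $P(E)$, and that its upper
limit is infinite whenever $P(E)=\infty$. His proof of convergence goes through
De Giorgi's structure theorem, approximation by $C^1$ graphs and a Vitali
covering. His proof of the second statement combines a dyadic frequency
decomposition, an average over scales, and a cube counting lemma of Ambrosio,
Bourgain, Brezis and Figalli~\cite{ABBF}.

The convergence statement has since been reproved and extended.
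Poliakovsky~\cite{P2} treated bounded functions of bounded variation, with
general mollifiers and exponents. Hashash and Poliakovsky~\cite{HP} compared
\eqref{quotient} with difference quotients for functions in a Besov space, by
estimating the Gagliardo double integral. On the Fourier side, Beretti and
Gennaioli~\cite{BG} found the asymptotics of
$\int_{|\xi|<R}|\xi|^2|\widehat u|^2$ from a blow-up analysis of the heat flow
and Karamata's Tauberian theorem. Antezana, Levi, Marzo and
Ortega-Cerd\`a~\cite{ALMO} rederived this for sets from D\'avila's
formula~\cite{D}, and passed from it to general radial multipliers, including
those with logarithmic growth. These last two papers are the closest to ours in
method.

For an indicator function, each of these asymptotic formulas assumes finite
perimeter from the start. A Fourier criterion for finite perimeter is also
given in~\cite{BG}, but it asks for a bound at every large frequency scale,
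whereas \eqref{quotient} controls only a logarithmic average of scales. The
only earlier proof we know of the statement for $P(E)=\infty$ is the one
in~\cite{H}.

\subsection{Summary of Results}
Our main purpose is to prove both halves of Hern\'andez's theorem at once. They
are stated as Theorem~\ref{main-thm}, which for sets of finite measure gives
\[
    \limsup_{\eps\to0^+}\frac{1}{|\log\eps|}
    \|\gamma_\eps\ast\One_E\|_{H^{1/2}}^2=\frac1\pi P(E)\in[0,\infty],
\]
with a true limit when the right side is finite. The proof rests on the identity
\[
    \frac1\eps\int_0^\eps\|\gamma_r\ast u\|_{H^{1/2}}^2\,dr
    =\frac1{\sqrt\pi}\int_0^\infty G_u(\eps\cosh s)\,ds,
\]
where $G_u$ is the normalized heat content defined in~\eqref{G-defn}. The
identity has no error term and everything in it is nonnegative, so it applies
whether or not the perimeter is finite. Apart from Plancherel's theorem and the
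convergence theorems of integration, we use only that $D\One_E$ is a finite
measure when $P(E)<\infty$.

The ingredients are classical, and our contribution is the way they are
combined. The translation estimate in Lemma~\ref{translation-lem} is due to
Galerne~\cite{G}. The heat content limit there is due to Miranda, Pallara,
Paronetto and Preunkert~\cite{MPPP}, and its derivation from translations
follows~\cite{AV}. We include the short proofs. The one-variable formula behind
the identity is Craig's formula for the Gaussian tail~\cite{C}, and the last
step is the usual monotone density argument.

The other theorems of~\cite{H} also have short proofs.
Theorem~\ref{kernel-thm} is the anisotropic version of the limit, for kernels of
mean zero. Theorem~\ref{BV-thm} treats bounded functions of bounded variation,
and includes a bound guessed in~\cite[Remark 5.1]{H}. Theorem~\ref{example-thm}
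shows that the lower limit of \eqref{quotient} can vanish for a set of infinite
perimeter.

\subsection{A note on organization}
Sections~\ref{setup-sec} and~\ref{main-sec} contain the complete proof of the
main theorem. The later sections are not needed for it.

\section{Setup and a Translation Estimate}
\label{setup-sec}

Functions on physical space are real valued. We take
$\widehat u(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}u(x)\,dx$ and
$\|v\|_{H^{1/2}}^2=\int|\xi||\widehat v|^2\,d\xi$; another normalization would
change only the constant $1/\pi$. For $u\in L^2(\Real^n)$ the quantity of
interest is
\[
    S_u(\eps):=\|\gamma_\eps\ast u\|_{H^{1/2}}^2
    =\int|\xi|\,e^{-\eps^2|\xi|^2}|\widehat u(\xi)|^2\,d\xi,
\]
which is nonincreasing in $\eps$. For any measurable $u$ put
\begin{equation}
    \omega_u(h)=\int|u(x+h)-u(x)|^2\,dx,\qquad
    G_u(t)=\frac1{2t}\int\omega_u(\sqrt2\,tz)\gamma(z)\,dz.
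    \label{G-defn}
\end{equation}
When $u\in L^2$, Plancherel's theorem gives
$\omega_u(h)=2\int(1-\cos h\cdot\xi)|\widehat u|^2\,d\xi$, and hence
\begin{equation}
    G_u(t)=\frac1t\int\bigl(1-e^{-t^2|\xi|^2}\bigr)|\widehat u(\xi)|^2\,d\xi
    \le\frac{\|u\|_{L^2}^2}{t}.
    \label{G-fourier}
\end{equation}

The perimeter $P(E)$ is the supremum of $\int_E\operatorname{div}X$ over vector
fields $X\in C_c^1$ with $|X|\le1$. Its directional analogue is
\[
    V(h)=\sup_\phi\int_E h\cdot\nabla\phi\,dx,
\]
where $\phi$ ranges over the functions in $C_c^1(\Real^n)$ with $|\phi|\le1$. If
$P(E)<\infty$, then $D\One_E=\nu|D\One_E|$ is a measure of total mass $P(E)$,
with $|\nu|=1$, and so
\begin{equation}
    V(h)=\int|h\cdot\nu|\,d|D\One_E|.
    \label{V-eq}
\end{equation}

\begin{lemma}
    \label{translation-lem}
    Let $E\subset\Real^n$ be measurable and let $u=\One_E$. Then, with values
    in $[0,\infty]$,
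    \[
        \frac{\omega_u(th)}{t}\le V(h)\quad\text{and}\quad
        G_u(t)\le\frac{P(E)}{\sqrt\pi}\qquad(t>0),
    \]
    and in each inequality the left side tends to the right side as $t\to0^+$.
\end{lemma}
\begin{proof}
    Differences of $u$ take only the values $0,\pm1$, so $\omega_u$ is also
    their $L^1$ norm. By duality,
    \[
        \frac{\omega_u(th)}t
        =\sup_\phi\int_E\frac{\phi(x+th)-\phi(x)}t\,dx
        =\sup_\phi\frac1t\int_0^t\int_E h\cdot\nabla\phi(x+sh)\,dx\,ds.
    \]
    The last expression is at most $V(h)$. Fixing $\phi$ and letting $t\to0$
    shows that its lower limit is at least $V(h)$.

    By this and Fatou's lemma, $G_u(t)$ is bounded by, and converges to,
    $2^{-1/2}\int V\gamma$. If $P(E)<\infty$, this equals $P(E)/\sqrt\pi$
    by~\eqref{V-eq}, since $\int|z\cdot\nu|\gamma(z)\,dz=\sqrt{2/\pi}$. If
    $P(E)=\infty$, the linear subspace $\{V<\infty\}$ is proper, because
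    $P(E)\le\sum_iV(e_i)$. Thus $V=\infty$ almost everywhere and
    $\int V\gamma=\infty$.
\end{proof}

\section{Recovering the Perimeter of a Set}
\label{main-sec}

In this section we prove the main theorem. Its two parts are Theorem~3.1 and
Remark~4.1 of~\cite{H}.

\begin{theorem}
    \label{main-thm}
    Let $E\subset\Real^n$ be measurable.
    \begin{enumerate}[\rm(i)]
        \item If $P(E)=\infty$, then
        \[
            \limsup_{\eps\to0^+}\frac1{|\log\eps|}
            \|\gamma_\eps\ast\One_E\|_{H^{1/2}}^2=\infty.
        \]
        \item If $P(E)<\infty$ and $E$ or its complement has finite measure,
        then
        \[
            \lim_{\eps\to0^+}\frac1{|\log\eps|}
            \|\gamma_\eps\ast\One_E\|_{H^{1/2}}^2=\frac1\pi P(E).
        \]
    \end{enumerate}
\end{theorem}

The theorem follows from a lemma that involves no geometry.

\begin{lemma}
    \label{transfer-lem}
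    Let $u\in L^2(\Real^n)$, and suppose that $G_u(t)\to\ell\in[0,\infty]$ as
    $t\to0^+$. If $\ell=\infty$, then
    $\limsup_{\eps\to0^+}S_u(\eps)/|\log\eps|=\infty$. If $\ell<\infty$, then
    $S_u(\eps)/|\log\eps|\to\ell/\sqrt\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main-thm} for $|E|<\infty$, using
Lemma~\ref{transfer-lem}]
    By Lemma~\ref{translation-lem} we may take $u=\One_E$ and
    $\ell=P(E)/\sqrt\pi$.
\end{proof}

Sets of infinite measure need a convention for the norm, and are treated after
the proof of the lemma.

\subsection{The averaging identity}
\begin{proof}[Proof of Lemma~\ref{transfer-lem}]
    We drop the subscript $u$ and set $A(\eps)=\frac1\eps\int_0^\eps S(r)\,dr$.

    \vskip 8pt\noindent\emph{Step 1: The identity.}
    Integrate $2e^{-x^2-y^2}$ over the half-strip $(0,a)\times(0,\infty)$, once
    in Cartesian and once in polar coordinates. With the substitution
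    $1/\cos\theta=\cosh s$, this gives
    \[
        \sqrt\pi\int_0^ae^{-x^2}\,dx
        =\int_0^{\pi/2}\bigl(1-e^{-a^2/\cos^2\theta}\bigr)\,d\theta
        =\int_0^\infty\frac{1-e^{-a^2\cosh^2s}}{\cosh s}\,ds.
    \]
    Put $a=\eps|\xi|$ and $x=r|\xi|$, and integrate against
    $\eps^{-1}|\widehat u(\xi)|^2\,d\xi$. By Tonelli's theorem
    and~\eqref{G-fourier},
    \begin{equation}
        \sqrt\pi\,A(\eps)=\int_0^\infty G(\eps\cosh s)\,ds.
        \label{identity}
    \end{equation}

    \vskip 8pt\noindent\emph{Step 2: The limit of the mean.}
    Let $\eps<1$ and $L=|\log\eps|$. Since $\eps\cosh s\ge e^{s-L}/2$, the bound
    in~\eqref{G-fourier} shows that the range $s>L$ contributes at most
    $2\|u\|_{L^2}^2$ to~\eqref{identity}. The range $s<L$ contributes
    \[
        L\int_0^1G(\eps\cosh\sigma L)\,d\sigma,
    \]
    and $\eps\cosh\sigma L\le\eps^{1-\sigma}\to0$ for each $\sigma\in(0,1)$. So
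    this integral tends to $\ell$: by Fatou's lemma if $\ell=\infty$, and
    otherwise by bounded convergence, $G$ being bounded by~\eqref{G-fourier}.
    Hence
    \begin{equation}
        \frac{A(\eps)}{|\log\eps|}\to\frac{\ell}{\sqrt\pi}.
        \label{mean-limit}
    \end{equation}

    \vskip 8pt\noindent\emph{Step 3: Conclusion.}
    A bound $S(r)\le C|\log r|$ for all small $r$ would give
    $A(\eps)\le C(|\log\eps|+1)$, which by~\eqref{mean-limit} is impossible when
    $\ell=\infty$. When $\ell<\infty$, the monotonicity of $S$ gives
    \[
        2A(2\eps)-A(\eps)=\frac1\eps\int_\eps^{2\eps}S(r)\,dr
        \le S(\eps)\le A(\eps).
    \]
    After division by $|\log\eps|$, both ends tend to $\ell/\sqrt\pi$.
\end{proof}

\begin{remark}
    Since $G_{\One_E}\le P(E)/\sqrt\pi$, the same lines show that for
    $|E|<\infty$ and every $0<\eps<1$,
    \[
        \|\gamma_\eps\ast\One_E\|_{H^{1/2}}^2
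        \le\frac1\pi P(E)|\log\eps|+\frac2{\sqrt\pi}|E|.
    \]
\end{remark}

\subsection{Sets of infinite measure}
For a bounded function $v$ we take the integral defining $\|v\|_{H^{1/2}}^2$
over $\Real^n\setminus\{0\}$, and declare it infinite unless the distribution
$\widehat v$ is locally square integrable there. The norm and the perimeter are
then unchanged when $E$ is replaced by its complement, so (ii) is proved. The
proviso in (ii) is automatic for $n\ge2$, by the isoperimetric inequality. For
$n=1$ it excludes only the sets that differ from a half-line by a set of finite
measure, and for these the norm is infinite for every $\eps$.

For (i), let $u=\One_E$. We may assume that $\widehat u$ agrees away from the
origin with a locally square integrable function $g$, since otherwise
$S_u\equiv\infty$. We claim that
\[
    \omega_u(h)\le\int|e^{ih\cdot\xi}-1|^2|g(\xi)|^2\,d\xi.
\]
If the right side is finite, it equals $\|w\|_{L^2}^2$, where
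$u(\cdot+h)-u=w+p$ and $p$ is a polynomial. As $R\to\infty$, both
$\gamma_R\ast(u(\cdot+h)-u)$ and $\gamma_R\ast w$ tend to zero uniformly. But
$\gamma_R\ast p$ is a polynomial with the same top degree part as $p$. So $p=0$,
which proves the claim.

Step 1, with $g$ in place of $\widehat u$, now gives~\eqref{identity} with
``$\ge$''. Also $G_u(t)\to\infty$ by Lemma~\ref{translation-lem}. The case
$\ell=\infty$ of Steps 2 and 3 uses nothing more, and the proof of
Theorem~\ref{main-thm} is complete.

\section{Kernels of Mean Zero}
\label{kernel-sec}

In~\cite{H} the limit is deduced from a statement about general kernels
\cite[Theorem 4.1]{H}. We did not need that statement, but it too follows from
Lemma~\ref{translation-lem}. In this section and the next, $f$ satisfies
$(1+|x|)f\in L^1(\Real^n)$ and $\int f=0$, and
\[
    F(\nu)=-\frac12\iint f(x)f(y)\,|(x-y)\cdot\nu|\,dx\,dy.
\]
On the unit sphere, both $|F|$ and the Lipschitz constant of $F$ are at most
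$C_f=\|f\|_{L^1}\||x|f\|_{L^1}$.

\begin{theorem}
    \label{kernel-thm}
    For every set $E\subset\Real^n$ of finite perimeter,
    \[
        \lim_{r\to0^+}\frac1r\|f_r\ast\One_E\|_{L^2}^2
        =\int F(\nu)\,d|D\One_E|
        =\int_{\partial^*E}F(\nu)\,d\Hausdorff^{n-1}.
    \]
\end{theorem}
\begin{proof}
    Let $u$ be any bounded function with $\omega_u(h)\le C|h|$. Expanding the
    square and using $\int f=0$ shows that
    \[
        (f_r\ast u)(z)^2
        =-\frac12\iint f(x)f(y)\bigl(u(z-rx)-u(z-ry)\bigr)^2\,dx\,dy.
    \]
    Integration in $z$ gives
    \begin{equation}
        \frac1r\|f_r\ast u\|_{L^2}^2
        =-\frac12\iint f(x)f(y)\,\frac{\omega_u(r(x-y))}r\,dx\,dy.
        \label{kernel-identity}
    \end{equation}
    The integrand is dominated by the integrable function $C|f(x)f(y)||x-y|$,
    which also justifies the use of Fubini's theorem. For $u=\One_E$, let
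    $r\to0$ and apply Lemma~\ref{translation-lem} and~\eqref{V-eq}. This proves
    the first equality. The second only rewrites the answer, using De Giorgi's
    identification of $|D\One_E|$ with $\Hausdorff^{n-1}$ on $\partial^*E$
    \cite[Theorem 3.59]{AFP}.
\end{proof}

\section{Bounded Functions of Bounded Variation}
\label{BV-sec}

Let $u\in L^\infty(\Real^n)$, and suppose that $Du$ is a finite measure. Write
$J_u$ for the jump set, $\nu_u$ for its normal and $u^\pm$ for the one-sided
limits. Let $\mu_u$ be the finite measure $|u^+-u^-|^2\,d\Hausdorff^{n-1}$ on
$J_u$.

\begin{theorem}
    \label{BV-thm}
    For such $u$,
    \begin{equation}
        \lim_{r\to0^+}\frac1r\|f_r\ast u\|_{L^2}^2=\int F(\nu_u)\,d\mu_u.
        \label{BV-kernel}
    \end{equation}
    If in addition $u\in L^1$, then
    \begin{equation}
        \lim_{\eps\to0^+}\frac1{|\log\eps|}\|\gamma_\eps\ast u\|_{H^{1/2}}^2
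        =\frac1\pi\mu_u(\Real^n),
        \label{BV-norm}
    \end{equation}
    and for every closed set $K\subset\Real^n$,
    \begin{equation}
        \limsup_{r\to0^+}\frac1r\|f_r\ast u\|_{L^2(K)}^2\le C_f\,\mu_u(K).
        \label{BV-local}
    \end{equation}
\end{theorem}

The case $n=1$ of~\eqref{BV-kernel} is \cite[Theorem 5.2]{H}. Formula
\eqref{BV-norm} is due to Poliakovsky~\cite{P2}, and~\eqref{BV-local} is
\cite[Theorem 5.1]{H} without its error term. All we need is a replacement for
Lemma~\ref{translation-lem}. This is also known~\cite{P1,HP}. The proof below
is, in one dimension, the computation behind Wiener's lemma on the atoms of a
measure.

\begin{lemma}
    \label{jump-lem}
    For such $u$ we have
    $\omega_u(h)\le2\|u\|_{L^\infty}|Du|(\Real^n)\,|h|$ and
    \[
        \lim_{t\to0^+}\frac{\omega_u(th)}t=\int|h\cdot\nu_u|\,d\mu_u.
    \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{BV-thm} using Lemma~\ref{jump-lem}]
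    Dominated convergence in~\eqref{kernel-identity} gives~\eqref{BV-kernel}.
    Dominated convergence in~\eqref{G-defn} gives
    $G_u(t)\to\mu_u(\Real^n)/\sqrt\pi$, so~\eqref{BV-norm} follows from
    Lemma~\ref{transfer-lem}.

    For~\eqref{BV-local}, let $\chi=(1-k\operatorname{dist}(\cdot,K))_+$. Then
    $\chi u\in BV\cap L^\infty$ and $\mu_{\chi u}=\chi^2\mu_u$. Since $\chi$ is
    $k$-Lipschitz, Young's inequality gives
    \[
        \|\chi\,(f_r\ast u)-f_r\ast(\chi u)\|_{L^2}
        \le kr\,\||x|f\|_{L^1}\|u\|_{L^2}=o(r^{1/2}).
    \]
    Applying~\eqref{BV-kernel} to $\chi u$ therefore bounds the left side
    of~\eqref{BV-local} by $C_f\int\chi^2\,d\mu_u$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{jump-lem}]
    First let $n=1$ and $m=Du$. Then $u(x+t)-u(x)=m((x,x+t])$ for almost every
    $x$. Hence $\omega_u(t)\le2\|u\|_{L^\infty}|m|(\Real)\,t$, and
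    \[
        \frac{\omega_u(t)}t
        =\iint\Bigl(1-\frac{|a-b|}t\Bigr)_+dm(a)\,dm(b)
        \longrightarrow\sum_am(\{a\})^2.
    \]

    For $n\ge2$ we may assume $|h|=1$. Set $u_y(s)=u(y+sh)$ for $y\in h^\perp$.
    The slicing theorems \cite[Section 3.11]{AFP} say that
    $\int_{h^\perp}|Du_y|(\Real)\,dy\le|Du|(\Real^n)$, and that for almost every
    $y$ the atoms of $Du_y$ are the points $s$ with $y+sh\in J_u$, with mass
    $\pm|u^+-u^-|(y+sh)$. Integrating the one-dimensional bound in $y$ proves
    the inequality, and dominated convergence gives
    \[
        \frac{\omega_u(th)}t\longrightarrow
        \int_{h^\perp}\sum_{s\,:\,y+sh\in J_u}|u^+-u^-|^2(y+sh)\,dy.
    \]
    The projection of the rectifiable set $J_u$ onto $h^\perp$ has Jacobian
    $|h\cdot\nu_u|$. By the area formula the limit is therefore
    $\int|h\cdot\nu_u|\,d\mu_u$.
\end{proof}

\section{Sets for Which the Lower Limit Vanishes}
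\label{example-sec}

Finally we recover \cite[Theorem 2.1]{H}, which shows that the upper limit in
Theorem~\ref{main-thm}(i) cannot be replaced by a lower limit. The mechanism is
that of~\cite{H}: a finely mixed set looks like a smooth function at a given
scale. We replace the explicit iteration by a Baire category argument, of the
kind familiar from differential inclusions.

\begin{theorem}
    \label{example-thm}
    There is a set $E\subset[0,1]^n$ with $P(E)=\infty$ and
    \[
        \liminf_{\eps\to0^+}\frac1{|\log\eps|}
        \|\gamma_\eps\ast\One_E\|_{H^{1/2}}^2=0.
    \]
\end{theorem}
\begin{proof}
    Give $X=\{u\in L^2:0\le u\le\One_{[0,1]^n}\}$ the weak topology, in which it
    is compact and metrizable. Weak convergence in $X$ implies bounded pointwise
    convergence of Fourier transforms, so $u\mapsto S_u(\eps)$ is continuous for
    each $\eps>0$. The norm $\|u\|_{L^2}$ is lower semicontinuous. Hence the
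    sets
    \begin{align*}
        U_k&=\{u\in X: u\ne0,\ S_u(\eps)<|\log\eps|/k
        \text{ for some }\eps<1/k\},\\
        W_k&=\{u\in X:\textstyle\int u(1-u)<1/k\}
    \end{align*}
    are open. They are also dense. Indeed, $U_k$ contains every nonzero smooth
    element of $X$, since $S_u$ is bounded for such $u$. The set $W_k$ contains
    every indicator function in $X$, and any $u\in X$ is a weak limit of these:
    in each cube of a fine grid, replace $u$ by the indicator of a subcube with
    the same integral.

    By Baire's theorem some $u$ lies in every $U_k$ and every $W_k$. Then
    $u=\One_E$ with $0<|E|\le1$, and the lower limit is zero. If $P(E)$ were
    finite, Theorem~\ref{main-thm}(ii) would force $P(E)=0$. Then $\One_E$ would
    be constant almost everywhere, which it is not.
\end{proof}

\end{document}
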